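\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=26mm]{geometry}

\newcommand{\so}{{\scriptscriptstyle\rm I}}
\newcommand{\st}{{\scriptscriptstyle\rm I\hspace{-1pt}I}}
\newcommand{\sth}{{\scriptscriptstyle\rm I\hspace{-1pt}I\hspace{-1pt}I}}
\newcommand{\bt}{\bar t}
\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}
\newcommand{\bw}{\bar w}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\bz}{\bar z}
\newcommand{\bxi}{\bar\xi}
\newcommand{\bet}{\bar\eta}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\rvac}{|0\rangle}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

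\begin{center}
{\LARGE\bf A short proof of the multiple action formula\\[1ex]
for $\gl(m|n)$-invariant Bethe vectors}

\vspace{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The formula of Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov for the multiple action of a
monodromy matrix element on an off-shell Bethe vector is derived directly from the $RTT$ relation.
A Bethe vector is a matrix element of a product of monodromy matrices between two ordered words.
The action adds one block of letters to each word, and the formula results from putting the words
back in order. No currents, zero modes or summation identities are needed. The same argument
proves the supersymmetric formula, which was originally stated without proof.
\end{abstract}

\section{Introduction}

The subject of this note is the main result of the paper \cite{HLPRS20}. For an off-shell Bethe vector
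$\BB(\bt)$ of a $\gl(N+1)$-invariant model and arbitrary $i$, $j$, $p$, it expresses
$T_{i,j}(z_1)\cdots T_{i,j}(z_p)\BB(\bt)$ as a sum of Bethe vectors over partitions of the parameters.
Formulas of this kind underlie the calculation of scalar products and form factors. They had been found
earlier for $\gl(3)$ \cite{BPRS13} and $\gl(2|1)$ \cite{HLPRS16}.

The proof in \cite{HLPRS20} has three stages. The actions of $T_{1,N+1}(z)$ and of the zero modes are
taken from the current realization of the Yangian double \cite{HLPRS17}. Inductions over $i$ and $j$,
split into several cases, then give the action of a single element. Finally, an induction over $p$ is
carried out with a summation identity for Izergin determinants. In the recent paper \cite{LPR26a} the two
starting relations are adopted as a definition of Bethe vectors for all classical series, and the
$\gl(N+1)$ action formula is quoted from \cite{HLPRS20}. Vectors obeying this definition are constructed
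in \cite{LPR26b}, again from currents.

Here we start from the trace formula of Tarasov and Varchenko \cite{TV94,TV13}, which is the closed form
of the vectors of the nested Bethe ansatz \cite{KR83}. We read it as a matrix element between two
{\it ordered words}. The key observation is that the matrix element between {\it any} two ordered words,
applied to the reference state, is either zero or proportional to a single Bethe vector. Multiplication by
$T_{i,j}(z_1)\cdots T_{i,j}(z_p)$ places one new block of letters in front of each word, so it only remains
to move these two blocks to their places. Each step of this motion involves two indices and produces one
Izergin determinant. All $i$, $j$ and $p$ are treated at once.

Several ingredients are known. The words obey the exchange relations of the Zamolodchikov--Faddeev
algebra \cite{ZZ79}. Ordered words are a version of the $F$-basis \cite{MS96,ABFR00}, used here in the
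auxiliary space rather than in the quantum one. The rule for exchanging two blocks is the rank one multiple
commutation relation (see \cite{BPRS12}). Its coefficients were interpreted as domain wall partition
functions in \cite{GMS25}, and we evaluate them by the argument of Korepin and Izergin \cite{Kor82,Ize87}.
We prove all that we need of these facts.

Section~\ref{Not} fixes the notation and introduces words. Bethe vectors are defined in section~\ref{BV}.
The action formula and the two lemmas behind it are stated in section~\ref{Act}, and the proofs occupy
appendices~\ref{ApA} and~\ref{ApB}. The graded case is treated in section~\ref{Sup} and
appendix~\ref{ApC}. Appendix~\ref{ApD}, on which the proofs do not depend, checks that the projection method
describes the same vectors.

\section{RTT-algebra and words}\label{Not}

Fix $c\ne0$ and put
\begin{equation*}
g(u,v)=\frac{c}{u-v},\qquad h(u,v)=\frac{u-v+c}{c},\qquad f(u,v)=g(u,v)h(u,v).
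\end{equation*}
Let $\mathbf P$ be the permutation in $\CC^{N+1}\otimes\CC^{N+1}$ and $R(u,v)=1+g(u,v)\mathbf P$. The
entries $T_{i,j}(u)$ of the monodromy matrix act in a space $\mathcal H$, depend meromorphically on $u$, and
satisfy
\begin{equation}\label{rtt}
R(u,v)\,T_1(u)T_2(v)=T_2(v)T_1(u)\,R(u,v).
\end{equation}
The reference state $\rvac\in\mathcal H$ obeys
\begin{equation}\label{vac}
T_{i,i}(u)\rvac=\lambda_i(u)\rvac,\qquad T_{i,j}(u)\rvac=0\quad(i>j),
\end{equation}
and $\alpha_s=\lambda_s/\lambda_{s+1}$. Nothing is assumed about $T(u)$ at infinity, so twisted models are
included.

\subsection{Notation}

A bar denotes a finite set of variables, with repetitions allowed. A function, or a commuting family of
operators, evaluated on sets stands for the product over their elements. Empty products equal $1$. We write
$\bx+\by$ for the union counted with multiplicities and also admit formal differences, as in
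$f(\bx-\by,\bv)=f(\bx,\bv)/f(\by,\bv)$.

For a function $\varphi$ let $\Delta_\varphi(\bx)=\prod_{k<l}\varphi(x_l,x_k)$ and
$\Delta'_\varphi(\bx)=\prod_{k<l}\varphi(x_k,x_l)$. For $\#\by=\#\bx=p$, the Izergin determinant $K$ and its
normalized version $L$ are
\begin{equation}\label{Iz}
K(\by|\bx)=\Delta_g(\by)\Delta'_g(\bx)\,h(\by,\bx)\det\left[\frac{g(y_k,x_l)}{h(y_k,x_l)}\right]_{k,l=1}^p,
\qquad L(\by|\bx)=\frac{K(\by|\bx)}{f(\by,\bx)}.
\end{equation}
They are symmetric in each set, and $L(\varnothing|\varnothing)=1$. We need two properties.
\begin{itemize}
\item[(L1)] {\it The product $h(\by,\bx)L(\by|\bx)=K(\by|\bx)/g(\by,\bx)$ is a polynomial in $y_1$ of degree
less than $p$.} Indeed, the only singularities of $K$ in $y_1$ are simple poles at the points $x_l$, and
$K=O(1/y_1)$ at infinity.
\item[(L2)] {\it Deleting a common element of $\by$ and $\bx$ does not change $L(\by|\bx)$.} Indeed, as
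$y_1\to x_1$ only one entry of the determinant is singular, and
$K(\by|\bx)\sim g(y_1,x_1)f(y_1,\bx')f(\by',x_1)K(\by'|\bx')$, where $\by'=\by-y_1$ and $\bx'=\bx-x_1$.
\end{itemize}

\subsection{Words}

The matrix $\check R(u,v)=\mathbf PR(u,v)/f(u,v)=\mathbf P/f(u,v)+1/h(u,v)$ satisfies the Yang--Baxter
equation in the braid form, and
\begin{equation}\label{unit}
\check R(v,u)\check R(u,v)=1,\qquad \check R(u,u)=1.
\end{equation}
Fix a set $\bx$ in which no two elements differ by $c$. For each way of listing it as a sequence
$(x_1,\dots,x_k)$, take a copy of $(\CC^{N+1})^{\otimes k}$. Write its standard basis vectors as
{\it right words} $e_{b_1}(x_1)\cdots e_{b_k}(x_k)$, and the dual basis vectors as {\it left words}
$e^*_{a_1}(x_1)\cdots e^*_{a_k}(x_k)$. Thus a letter carries a variable and an index.

We identify this copy, by the map $\check R_{l,l+1}(x_l,x_{l+1})$, with the copy in which $x_l$ and $x_{l+1}$
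are interchanged. By the Yang--Baxter equation and \eqref{unit}, a composition of such maps depends only on
the initial and final sequences. Hence all the copies become one space, in which neighbouring letters of
any word obey
\begin{equation}\label{ex}
\begin{aligned}
e_a(u)e_b(v)&=\frac{e_b(v)e_a(u)}{f(u,v)}+\frac{e_a(v)e_b(u)}{h(u,v)},\\[1mm]
e^*_a(u)e^*_b(v)&=\frac{e^*_b(v)e^*_a(u)}{f(v,u)}+\frac{e^*_a(v)e^*_b(u)}{h(v,u)}.
\end{aligned}
\end{equation}
In the first terms the two variables {\it keep} their indices, and in the second terms they {\it trade}
them. Letters with equal indices commute, since $1/f+1/h=1$. So the {\it blocks} $e_a(\bx)$ and
$e_a^*(\bx)$ are well defined.

Relation \eqref{rtt} reads $\check R(u,v)T_1(u)T_2(v)=T_1(v)T_2(u)\check R(u,v)$. It says that the operator
$T_1(x_1)\cdots T_k(x_k)$ is compatible with our identifications. Its matrix element
$\langle A|T|B\rangle\in{\rm End}\,\mathcal H$ is therefore defined for any left word $A$ and right word $B$
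in the same variables. To compute it, one brings the variables of $A$ and $B$ to any common order by
\eqref{ex} and uses
\begin{equation}\label{me}
\langle e^*_{a_1}(x_1)\cdots e^*_{a_k}(x_k)|\,T\,|e_{b_1}(x_1)\cdots e_{b_k}(x_k)\rangle
=T_{a_1,b_1}(x_1)\cdots T_{a_k,b_k}(x_k).
\end{equation}
The coefficients in \eqref{ex} are regular at $u=v$, so matrix elements are regular when variables collide.
If $A,B$ have the same variables, and so do $A',B'$, then
\begin{equation}\label{fact}
\langle AA'|T|BB'\rangle=\langle A|T|B\rangle\,\langle A'|T|B'\rangle.
\end{equation}
The ordinary pairing $\langle A|B\rangle$ is the matrix element in the trivial model, where $T(u)$ is the
identity matrix and $\mathcal H=\CC$.

\section{Bethe vectors}\label{BV}

We call a left word {\it ordered} if its indices do not decrease, and a right word ordered if its indices do
not increase. Let $\bu=(\bu^1,\dots,\bu^{N+1})$ and $\bv=(\bv^1,\dots,\bv^{N+1})$ be two partitions of one
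set of variables. Put
\begin{equation}\label{M}
\MM(\bu|\bv)=\langle e^*_1(\bu^1)\cdots e^*_{N+1}(\bu^{N+1})|\,T\,|e_{N+1}(\bv^{N+1})\cdots e_1(\bv^1)\rangle\,\rvac,
\end{equation}
\begin{equation}\label{V}
\VV(\bu|\bv)=\frac{\Phi(\bu|\bv)}{\prod_{l=1}^{N+1}\lambda_l(\bv^l)}\,\MM(\bu|\bv),\qquad
\Phi(\bu|\bv)=\prod_{k>l}f(\bu^k,\bv^l).
\end{equation}
Let $\bt=(\bt^1,\dots,\bt^N)$ be sets of Bethe parameters, with $r_s=\#\bt^s$ and
$\bt^0=\bt^{N+1}=\varnothing$. The off-shell Bethe vector is
\begin{equation}\label{B}
\BB(\bt)=\VV(\bt^1,\dots,\bt^N,\varnothing\,|\,\varnothing,\bt^1,\dots,\bt^N).
\end{equation}
We denote the value of $\Phi$ for these arguments by $\Phi_0$.

Definition \eqref{B} is the trace formula. The product of $R$-matrices in that formula is, up to a scalar,
the map that reverses the order of the variables in the right word. Precisely, for $c=1$ the weight function
of \cite[section 2]{TV13} equals
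$\BB(\bt)\prod_s\lambda_{s+1}(\bt^s)f(\bt^{s+1},\bt^s)$. If we reverse the left word instead, then the term
in which all variables keep their indices is
\begin{equation*}
\frac{T_{N,N+1}(\bt^N)\cdots T_{2,3}(\bt^2)T_{1,2}(\bt^1)\rvac}
{\prod_{s=1}^N\lambda_{s+1}(\bt^s)f(\bt^{s+1},\bt^s)},
\end{equation*}
and every other term contains some $T_{a,b}$ with $b>a+1$. This is the normalization of \cite{HLPRS20}.

The reference state enters the argument only through the following statement, proved in
appendix~\ref{ApA}.

\begin{lemma}\label{del}
{\rm(i)} If $\bu^k$ and $\bv^l$ have a common element and $k>l$, then $\MM(\bu|\bv)=0$.

{\rm(ii)} If $\bu^l$ and $\bv^l$ have a common element and $\Phi(\bu|\bv)$ is finite, then deleting this element
from both sets does not change $\VV(\bu|\bv)$.

{\rm(iii)} The vector $\BB(\bt)$ stays regular when any of the Bethe parameters collide.
\end{lemma}

\section{Multiple actions}\label{Act}

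Fix $i,j\in\{1,\dots,N+1\}$ and a set $\bz$ of cardinality $p$. Put $\bw^s=\bz+\bt^s$ for $0\le s\le N+1$.

\begin{Def}\label{cond}
A family of partitions $\bw^s=\bw^s_\so+\bw^s_\st+\bw^s_\sth$, $0\le s\le N+1$, obeys the
$(i,j)$-condition if
\begin{equation*}
\#\bw^s_\so=\begin{cases}p,&s<i,\\0,&s\ge i,\end{cases}\qquad\qquad
\#\bw^s_\sth=\begin{cases}0,&s<j,\\p,&s\ge j.\end{cases}
\end{equation*}
In particular, $\bw^0_\so=\bw^{N+1}_\sth=\bz$.
\end{Def}

The action formula rests on two lemmas, both proved in appendix~\ref{ApA}. The first evaluates all matrix
elements between ordered words.

\begin{lemma}\label{ord}
Let $\bu$ and $\bv$ be partitions of a set of generic variables. Define the left index $a(x)$ and the right
index $b(x)$ of a variable by $x\in\bu^{a(x)}$ and $x\in\bv^{b(x)}$. If $a(x)\le b(x)$ for all $x$, then
\begin{equation}\label{VB}
\VV(\bu|\bv)=\BB(\bt),\qquad\text{where}\quad \bt^s=\{x:\ a(x)\le s<b(x)\}.
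\end{equation}
Otherwise $\VV(\bu|\bv)=0$.
\end{lemma}

The second puts two neighbouring blocks in order.

\begin{lemma}\label{swap}
For $a<b$ and generic sets $\bxi$, $\bet$,
\begin{equation}\label{sw}
\begin{aligned}
e_a(\bxi)e_b(\bet)&=\sum L(\bxi|\bx)f(\by,\bx)\;e_b(\by)e_a(\bx),\\
e^*_b(\bxi)e^*_a(\bet)&=\sum L(\bx|\bxi)f(\bx,\by)\;e^*_a(\by)e^*_b(\bx),
\end{aligned}
\end{equation}
where the sums are over partitions $\bx+\by=\bxi+\bet$ with $\#\bx=\#\bxi$.
\end{lemma}

We can now state the main result, which is proposition 4.1 of \cite{HLPRS20}.

\begin{prop}\label{main}
With the sum taken over partitions obeying the $(i,j)$-condition,
\begin{equation}\label{act}
\begin{split}
T_{i,j}(\bz)\BB(\bt)&=\lambda_{N+1}(\bz)\sum_{\rm part}\BB(\bw_\st)\,
\frac{\prod_{s=j}^{i-1}f(\bw^s_\so,\bw^s_\sth)}{\prod_{s=j}^{i-2}f(\bw^{s+1}_\so,\bw^s_\sth)}\\
&\quad\times\prod_{s=1}^{i-1}\frac{L(\bw^s_\so|\bw^{s-1}_\so)f(\bw^s_\so,\bw^s_\st)}{f(\bw^s_\so,\bw^{s-1}_\st)}
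\prod_{s=j}^{N}\frac{\alpha_s(\bw^s_\sth)L(\bw^{s+1}_\sth|\bw^s_\sth)f(\bw^s_\st,\bw^s_\sth)}
{f(\bw^{s+1}_\st,\bw^s_\sth)}.
\end{split}
\end{equation}
\end{prop}

{\sl Remark.} This is an identity of meromorphic functions of $\bz$ and $\bt$. The sets $\bw^s$ overlap, but
each term is well defined: $L=K/f$ is understood through (L2), the vector $\BB(\bw_\st)$ through
lemma~\ref{del}(iii), and $1/f(z,z)=0$. The formula for dual Bethe vectors follows by the antimorphism
$T_{i,j}(u)\mapsto T_{j,i}(u)$.

\medskip

Proposition~\ref{main} is deduced from the two lemmas in appendix~\ref{ApB}.

\section{The case of $\gl(m|n)$-invariant models}\label{Sup}

Let $N=m+n-1$, and let $[a]=0$ for $a\le m$ and $[a]=1$ for $a>m$. We take $m,n\ge1$, since the cases $n=0$
and $m=0$ are covered by proposition~\ref{main}, the latter with $c\to-c$. In terms of the graded commutator,
the $RTT$ relation reads
\begin{equation}\label{srtt}
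[T_{i,j}(u),T_{k,l}(v)\}=(-1)^{[i][k]+[i][l]+[k][l]}g(u,v)\bigl(T_{k,j}(v)T_{i,l}(u)-T_{k,j}(u)T_{i,l}(v)\bigr).
\end{equation}
A subscript $[s]$ on $f$, $g$ or $L$ means that $c$ is replaced by $(-1)^{[s]}c$. We put
$\gamma_s=\hat\gamma_s=f_{[s]}$ for $s\ne m$, and $\gamma_m(u,v)=\hat\gamma_m(v,u)=g(u,v)$. The symmetric
product $\TT_{i,j}(\bz)$ is $T_{i,j}(z_1)\cdots T_{i,j}(z_p)$, divided by $\Delta_h(\bz)$ if $[i]<[j]$ and by
$\Delta'_h(\bz)$ if $[i]>[j]$.

Words are defined as before, with the numerical matrix
$\mathbf P(e_a\otimes e_b)=(-1)^{[a][b]}e_b\otimes e_a$. Thus the first terms in \eqref{ex} acquire the sign
$(-1)^{[a][b]}$. We multiply the right hand side of \eqref{me} by
\begin{equation}\label{sign}
\prod_{l<l'}(-1)^{[a_l]([a_{l'}]+[b_{l'}])}.
\end{equation}
For two letters, the compatibility of this rule with \eqref{ex} is exactly \eqref{srtt}. It follows for longer
words, because the rest of the sign depends on two neighbouring letters only through the sums of their
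parities. The symmetric blocks are now
\begin{equation}\label{sblock}
e_a(\bx)=\frac{e_a(x_1)\cdots e_a(x_k)}{\Delta_h(\bx)^{[a]}},\qquad
e^*_a(\bx)=\frac{e^*_a(x_1)\cdots e^*_a(x_k)}{\Delta'_h(\bx)^{[a]}}.
\end{equation}
We keep the definitions of $\MM$ and $\VV$, and set
\begin{align}
\Phi(\bu|\bv)&=\prod_{k>l}g_{[l]}(\bu^k,\bv^l)h(\bu^k,\bv^l)\prod_{l>m}h(\bu^l,\bv^l),\label{sPhi}\\
\BB(\bt)&=\VV(\bt^1,\dots,\bt^N,\varnothing\,|\,\varnothing,\bt^1,\dots,\bt^N)
\prod_{l>m}h(\bt^l-\bt^{l-1},\bt^l).\label{sB}
\end{align}
This is the graded form of the trace formula (cf.\ \cite{BR08}). Reversing the right word gives the main term
$\TT_{1,2}(\bt^1)\cdots\TT_{N,N+1}(\bt^N)\rvac/\prod_s\lambda_{s+1}(\bt^s)f_{[s+1]}(\bt^{s+1},\bt^s)$, as in
\cite{HLPRS17a}.

\begin{prop}\label{smain}
Let $\sigma=[i](1-[j])$. With the sum taken over partitions obeying the $(i,j)$-condition,
\begin{equation}\label{sact}
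\begin{split}
\TT_{i,j}(\bz)\BB(\bt)&=\lambda_{N+1}(\bz)h(\bt^m,\bz)
\left(\frac{(-1)^{p(p-1)/2}}{h(\bz,\bz)}\right)^{\!\sigma}
\sum_{\rm part}\BB(\bw_\st)\prod_{s=1}^{i-1}X_s\prod_{s=j}^N\alpha_s(\bw^s_\sth)Y_s\\
&\quad\times\prod_{s=1}^N
\frac{\hat\gamma_s(\bw^s_\so,\bw^s_\st)\,\hat\gamma_s(\bw^s_\so,\bw^s_\sth)\,\gamma_s(\bw^s_\st,\bw^s_\sth)}
{f_{[s+1]}(\bw^{s+1}_\so,\bw^s_\st)f_{[s+1]}(\bw^{s+1}_\so,\bw^s_\sth)f_{[s+1]}(\bw^{s+1}_\st,\bw^s_\sth)},
\end{split}
\end{equation}
where
\begin{equation*}
X_s=\begin{cases}L_{[s]}(\bw^s_\so|\bw^{s-1}_\so),&[s]=[i],\\[1mm]
\dfrac{h(\bw^{s-1}_\so,\bw^{s-1}_\so)}{h(\bw^s_\so,\bw^{s-1}_\so)},&[s]\ne[i],\end{cases}\qquad
Y_s=\begin{cases}L_{[s+1]}(\bw^{s+1}_\sth|\bw^s_\sth),&[s+1]=[j],\\[1mm]
\dfrac{h(\bw^{s+1}_\sth,\bw^{s+1}_\sth)}{h(\bw^s_\sth,\bw^{s+1}_\sth)},&[s+1]\ne[j].\end{cases}
\end{equation*}
\end{prop}

This is proposition 6.1 of \cite{HLPRS20}.\footnote{In the arXiv text the exponent of the sign is printed with
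$n$ in place of $p$.} It is proved in appendix~\ref{ApC}.

\section*{Conclusion}

Each part of the action formula has a direct meaning in terms of words. The subsets $\bw^s_\so$ and
$\bw^s_\sth$ are the successive contents of the two travelling blocks, and each Izergin determinant records
one crossing of blocks. The indices $i$ and $j$ only tell the blocks where to stop, which is why the
lower-triangular elements require no more work than the upper-triangular ones. For $i=1$ and $j=N+1$ both
words are ordered from the start. The relation $T_{1,N+1}(\bz)\BB(\bt)=\lambda_{N+1}(\bz)\BB(\bw)$, an input
of the zero modes method, is thus a special case of lemma~\ref{ord}.

\appendix

\section{Proofs of the lemmas}\label{ApA}

\subsection{Proof of lemma~\ref{del}}

Let $x\in\bu^k$ and $x\in\bv^l$. In both words of \eqref{M}, place $x$ last in its block and move it to the
end of the word by \eqref{ex}. In the right word it meets only indices smaller than $l$. If it never trades,
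it arrives with index $l$, the other letters are unchanged, and the coefficient is
$\prod_{s<l}f(x,\bv^s)^{-1}$. In all other terms it arrives with an index $b<l$. Likewise, in the left word it
arrives either with index $k$ and coefficient $\prod_{s>k}f(\bu^s,x)^{-1}$, or with an index $a>k$.

By \eqref{fact}, every term of $\MM(\bu|\bv)$ now ends in $T_{a,b}(x)\rvac$ with $a\ge k$ and $b\le l$. If
$k>l$, all terms vanish by \eqref{vac}, which proves (i). If $k=l$, one term survives. It is the vector $\MM$
with $x$ deleted, multiplied by
\begin{equation*}
\frac{\lambda_l(x)}{\prod_{s>l}f(\bu^s,x)\prod_{s<l}f(x,\bv^s)}.
\end{equation*}
This cancels the factors that $x$ contributes to \eqref{V}, which proves (ii).

Finally, $\MM$ is regular at colliding variables. The poles of $\Phi_0$ are simple and lie on the distinct
hyperplanes $t=t'$, where $t\in\bt^k$, $t'\in\bt^{l-1}$ and $k>l$. By (i), $\MM$ vanishes on each of them.
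Hence it is divisible by the product of these differences $t-t'$, which proves (iii). \qed

\subsection{Proof of lemma~\ref{ord}}

The vanishing statement is lemma~\ref{del}(i). Suppose that $a(x)\le b(x)$ for all $x$, and use induction on
$d=\sum_x\max\bigl(b(x)-a(x)-1,0\bigr)$. If $d=0$, delete the variables with $a(x)=b(x)$ by
lemma~\ref{del}(ii). What remains is definition \eqref{B}.

If $d>0$, choose $x$ and $s$ with $a<s<b$, where $a=a(x)$ and $b=b(x)$. Add a new variable $y$, and compare
two assignments of (left, right) indices:
\begin{equation*}
x:(a,b),\quad y:(s,s)\qquad\qquad\text{and}\qquad\qquad x:(a,s),\quad y:(s,b).
\end{equation*}
In neither case does $\Phi$ contain $f(x,y)$ or $f(y,x)$, so both vectors $\VV$ are regular at $y=x$. At that
point the two assignments give the same pair of words, hence the same vector. The first vector equals
$\VV(\bu|\bv)$ by lemma~\ref{del}(ii). The second has a smaller $d$, so it is $\BB(\bt)$ with $x$ replaced by
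$y$ in $\bt^s,\dots,\bt^{b-1}$. Setting $y=x$ gives \eqref{VB}. \qed

\subsection{Proof of lemma~\ref{swap}}

Solving \eqref{ex} for the first terms on the right, we can move a letter of one index past a letter of
another. So expansions of the form \eqref{sw} exist, with some coefficients. Lemma~\ref{del}, applied to the
trivial model, shows that for two partitions with $\#\bx=\#\bx'$
\begin{equation}\label{orth}
\langle e^*_a(\bx)e^*_b(\by)|e_b(\by')e_a(\bx')\rangle=\frac{\delta_{\bx,\bx'}}{f(\by,\bx)}.
\end{equation}
The coefficients can therefore be extracted by pairing. Both lines of \eqref{sw} follow once we show that, for
any $a\ne b$,
\begin{equation}\label{pair}
\langle e^*_a(\bx)e^*_b(\by)|e_a(\bxi)e_b(\bet)\rangle=L(\bxi|\bx).
\end{equation}

We use induction on the length of the words. A common element of $\bx$ and $\bxi$ can be put first in both
words, and a common element of $\by$ and $\bet$ can be put last. By \eqref{fact} and (L2), deleting it changes
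neither side of \eqref{pair}. There remains the case $\by=\bxi$, $\bet=\bx$, with $\#\bxi=p\ge1$.

Move every variable of $\bxi$ in the right word past every variable of $\bx$, and multiply by $h(\bxi,\bx)$.
The crossing of $\xi_k$ and $x_l$ then has weight $(\xi_k-x_l)/c$ if the indices are kept, and weight $1$ if
they are traded. To contribute to the pairing, $\xi_1$ must change its index from $a$ to $b$, so it trades at
least once. We thus obtain a polynomial in $\xi_1$ of degree less than $p$. By (L1), the same is true of
$h(\bxi,\bx)L(\bxi|\bx)$. At each of the $p$ points $\xi_1=x_l$ both deletions apply, and the two polynomials
agree by induction. Hence they are equal. \qed

\section{Proof of proposition~\ref{main}}\label{ApB}

We may take $\bz$ and $\bt$ generic. By \eqref{me} and \eqref{fact},
\begin{equation}\label{start}
T_{i,j}(\bz)\BB(\bt)=\frac{\Phi_0}{\prod_s\lambda_{s+1}(\bt^s)}
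\langle e^*_i(\bz)\,e^*_1(\bt^1)\cdots e^*_N(\bt^N)|\,T\,|e_j(\bz)\,e_{N+1}(\bt^N)\cdots e_2(\bt^1)\rangle\,\rvac.
\end{equation}
The sets called $I^s$, $W^s$, $J^s$ below will turn out to be $\bw^s_\so$, $\bw^s_\st$, $\bw^s_\sth$.

\paragraph{Ordering the words.}
By lemma~\ref{swap}, move the block of index $i$ through $e^*_1(\bt^1),\dots,e^*_{i-1}(\bt^{i-1})$. Let $I^s$
be its content after it has passed $e^*_s(\bt^s)$, with $I^0=\bz$ and $I^s=\varnothing$ for $s\ge i$.
Similarly, move the block of index $j$ through $e_{N+1}(\bt^N),\dots,e_{j+1}(\bt^j)$. Let $J^s$ be its content
after it has passed $e_{s+1}(\bt^s)$, with $J^{N+1}=\bz$ and $J^s=\varnothing$ for $s<j$. We get a sum over
all chains
\begin{equation}\label{chain}
I^s\subset I^{s-1}+\bt^s,\qquad J^s\subset J^{s+1}+\bt^s,
\end{equation}
with the cardinalities of definition~\ref{cond}. Both words are now ordered, with blocks
\begin{equation}\label{uv}
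\bu^s=\bt^s+I^{s-1}-I^s,\qquad \bv^s=\bt^{s-1}+J^s-J^{s-1},
\end{equation}
and the reordering has produced the factor
\begin{equation}\label{coef}
\prod_{s=1}^{i-1}L(I^s|I^{s-1})f(I^s,\bu^s)\prod_{s=j}^NL(J^{s+1}|J^s)f(\bv^{s+1},J^s).
\end{equation}

\paragraph{The surviving terms.}
A variable $z\in\bz$ lies in $I^s$ exactly when $s<a(z)$, and in $J^s$ exactly when $s\ge b(z)$. A variable
$t\in\bt^k$ has $a(t)\ge k$ and $b(t)\le k+1$. It lies in $I^s$ exactly when $k\le s<a(t)$, and in $J^s$ exactly
when $b(t)\le s\le k$. Consequently, $a(x)\le b(x)$ holds for all variables if and only if, for every $s$, the
sets $I^s$ and $J^s$ are disjoint subsets of $\bw^s$. By lemma~\ref{ord} only such chains contribute, and for
them
\begin{equation*}
\VV(\bu|\bv)=\BB(W^1,\dots,W^N),\qquad W^s=\bw^s-I^s-J^s.
\end{equation*}
So the sum runs over the partitions that obey the $(i,j)$-condition and \eqref{chain}. If a partition
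violates \eqref{chain}, then some $z\in\bz$ lies in one of $I^{s+1}\cap W^s$, $I^{s+1}\cap J^s$,
$W^{s+1}\cap J^s$. Its term in \eqref{act} contains $1/f(z,z)$ and vanishes.

\paragraph{The coefficient.}
By \eqref{uv}, the vacuum eigenvalues in \eqref{V} and \eqref{start} give
\begin{equation*}
\prod_{s=1}^{N+1}\lambda_s(\bv^s-\bt^{s-1})=\lambda_{N+1}(\bz)\prod_{s=j}^N\alpha_s(J^s).
\end{equation*}
The sums $\sum_{k>l}(\bu^k-\bt^k)=I^l$ and $\sum_{l<k}(\bv^l-\bt^{l-1})=J^{k-1}$ telescope, so that
\begin{equation}\label{tel}
\Phi(\bu|\bv)=\prod_lf(I^l,\bv^l)\prod_{k>l}f(\bt^k,\bv^l)
=\Phi_0\prod_{s=1}^Nf(I^s,\bv^s)f(\bt^{s+1},J^s).
\end{equation}
Moreover, \eqref{uv} gives
\begin{equation}\label{diff}
\bu^s-\bv^s=W^s-W^{s-1},\qquad \bv^{s+1}-\bt^{s+1}=(I^s+W^s)-(I^{s+1}+W^{s+1}).
\end{equation}
Hence the $f$-factors of \eqref{coef}, multiplied by $\Phi_0/\Phi(\bu|\bv)$, equal
\begin{equation*}
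\prod_{s=1}^Nf(I^s,\bu^s-\bv^s)f(\bv^{s+1}-\bt^{s+1},J^s)
=\prod_{s=1}^N\frac{f(I^s,W^s)\,f(I^s,J^s)\,f(W^s,J^s)}{f(I^s,W^{s-1})f(I^{s+1},J^s)f(W^{s+1},J^s)}.
\end{equation*}
Omitting the factors with an empty argument, we obtain \eqref{act}. \qed

\section{Proof of proposition~\ref{smain}}\label{ApC}

We follow appendices~\ref{ApA} and~\ref{ApB} and record the additional factors.

\paragraph{The lemmas.}
By \eqref{sblock}, blocks with the same index merge according to
\begin{equation}\label{merge}
e_a(\bx)e_a(\by)=h(\by,\bx)^{[a]}e_a(\bx+\by),\qquad
e^*_a(\bx)e^*_a(\by)=h(\bx,\by)^{[a]}e^*_a(\bx+\by).
\end{equation}
In the proof of lemma~\ref{del}(ii), detaching $x$ from its two blocks therefore gives
$\bigl(h(\bu^l,x)h(x,\bv^l)\bigr)^{-[l]}$. Each crossing gives the sign $(-1)^{[s]}$, where $s$ is the smaller
of the two indices. These factors are cancelled by the new factors in \eqref{sPhi}. A last letter with equal
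left and right indices does not contribute to \eqref{sign}. Thus lemma~\ref{del} holds unchanged, and so does
lemma~\ref{ord}, with $\BB(\bt)$ replaced by the vector $\VV$ on the right of \eqref{sB}.

For $[a]=[b]=0$, lemma~\ref{swap} is unchanged. In the other cases the coefficients in \eqref{sw} become
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
&\text{right words}&\text{left words}\\ \hline
{[a]=[b]=1}&g_{[a]}(\by,\bx)\,h(\bet,\bxi)\,L_{[a]}(\bxi|\bx)&g_{[a]}(\bx,\by)\,h(\bxi,\bet)\,L_{[a]}(\bx|\bxi)\\
{[a]=0,\ [b]=1}&g(\by,\bx)\,h(\bet,\bxi)\,h(\bxi-\bx,\bxi)&g(\bx,\by)\,h(\bx,\by)\,h(\bx,\bx-\bxi)
\end{array}
\end{equation}
For the first row, divide each right word in odd letters by $\Delta_h$ of its whole sequence of variables, and
each left word by $\Delta'_h$. The rescaled words obey the ungraded relations \eqref{ex} with $c\to-c$, so
lemma~\ref{swap} applies to them.

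For the second row, the denominator in \eqref{orth} is $f(\by,\bx)h(\by,\by)$. The pairing \eqref{pair} equals
$1/h(\by,\bet)$ if only the second blocks are odd, and $1/h(\bxi,\bx)$ if only the first blocks are odd. Indeed,
by \eqref{merge} these values change in the same way as the pairing under both deletions. When $\by=\bxi$ and
$\bet=\bx$, multiply by $h(\bxi,\bx)$ and by the two denominators from \eqref{sblock}. Both sides become
polynomials in $\xi_1$ of degree less than $p$, and the interpolation argument applies. Multiplying the pairings
by the corresponding denominators and using $\by-\bet=\bxi-\bx$, we get the second row.

\paragraph{The coefficient.}
By \eqref{sign} and \eqref{sblock}, the right hand side of \eqref{start} acquires the factor
\begin{equation*}
(-1)^{p[i]r_m+\sigma p(p-1)/2}\,h(\bz,\bz)^{[i][j]},
\end{equation*}
as well as the last product in \eqref{sB}. We order the words by \eqref{table}, and join each travelling block
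to the block of the same index by \eqref{merge}. The surviving terms and the vacuum eigenvalues are those of
appendix~\ref{ApB}. Since $\#\bv^l=r_{l-1}+p\,\delta_{l,j}$, equation \eqref{tel} becomes
\begin{equation*}
\frac{\Phi(\bu|\bv)}{\Phi_0}=\prod_{s=1}^N(g_{[s]}h)(I^s,\bv^s)\,(g_{[j]}h)(\bt^{s+1},J^s)
\prod_{l>m}\frac{h(\bu^l,\bv^l)}{h(\bt^l,\bt^{l-1})}.
\end{equation*}
The factors $L$ of \eqref{sw} and the last factors in \eqref{table} give $\prod X_s\prod Y_s$, multiplied by
$h(I^m,I^m)/h(\bz,\bz)^{[i]}$. Set aside the vacuum eigenvalues, $\prod X_s\prod Y_s$, and the $\sigma$-th power
in \eqref{sact}. The rest of the coefficient of $\BB(W^1,\dots,W^N)$ is
$G\,h(I^m,I^m)\prod_{l=1}^{N+1}H_l$, where
\begin{align*}
G&=(-1)^{p[i]r_m}\prod_{s=1}^Ng_{[s]}(I^s,\bu^s-\bv^s)\,g_{[j]}(\bv^{s+1}-\bt^{s+1},J^s),\\
H_l&=h(I,\bu-\bv)\,h(\bv-\bt,J'),&&l\le m,\\
H_l&=\frac{h(I',\bt)\,h(\bt',J)}{h(I,\bv)\,h(\bt,J')}\cdot\frac{h(\bt,\bt')}{h(\bu,\bv)}\cdot
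\frac{h(W'-W,W)}{h(\bt'-\bt,\bt)},&&l>m.
\end{align*}
In the formulas for $H_l$, unprimed sets have the superscript $l$ and primed sets the superscript $l-1$.

Put $\tilde h(u,v)=h(v,u)$ and $Q^{k,l}_\varphi=\varphi(I^k,W^l)\varphi(I^k,J^l)\varphi(W^k,J^l)$. We have
$f_{[s]}=g_{[s]}h$ for $s\le m$ and $f_{[s]}=g_{[s]}\tilde h$ for $s>m$. So \eqref{sact} follows from the two
equalities
\begin{align}
G&=\prod_{s=1}^N\frac{g_{[s+1]}(I^s,W^s+J^s)\,g_{[s]}(W^s,J^s)}{Q^{s+1,s}_{g_{[s+1]}}},\label{G}\\
h(I^m,I^m)\prod_{l=1}^{N+1}H_l&=h(\bt^m,\bz)\prod_{s=1}^{m-1}\frac{Q_h^{s,s}}{Q_h^{s+1,s}}
\prod_{l=m+1}^{N+1}\frac{Q_{\tilde h}^{l,l}}{Q_{\tilde h}^{l,l-1}}.\label{H}
\end{align}

To prove \eqref{G}, substitute \eqref{diff} into $G$. Replace $g_{[j]}$ by $g_{[s]}$ in the numerator and by
$g_{[s+1]}$ in the denominator. The resulting signs telescope to $1$, because $\#(I^s+W^s)=r_s$ for $s\ge j$.
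The sign $(-1)^{p[i]r_m}$ then turns $g_{[m]}(I^m,W^m+J^m)$ into $g_{[m+1]}(I^m,W^m+J^m)$, and we get \eqref{G}.

To prove \eqref{H}, note that by \eqref{diff}
\begin{equation*}
\prod_{l=1}^mH_l=h(I^m,W^m)\prod_{s=1}^{m-1}\frac{Q_h^{s,s}}{Q_h^{s+1,s}}.
\end{equation*}
For $l>m$, use first $I+\bu=\bt+I'$ and $\bv=\bt'+J-J'$, and then $\bt+\bz=I+W+J$ and $\bt'+\bz=I'+W'+J'$:
\begin{align*}
H_l&=h(I',\bt-\bv)\,h(\bt'-\bt,J-\bt)\,h(W'-W,W)\\
&=h(\bt'-\bt,\bz)\,\frac{h(I,I+W)}{h(I',I'+W')}\;h(W-W',I)\,h(J-J',I+W).
\end{align*}
The last two factors form $Q_{\tilde h}^{l,l}/Q_{\tilde h}^{l,l-1}$. In the product over $l>m$, the first two
telescope to $h(\bt^m,\bz)/h(I^m,I^m+W^m)$. This gives \eqref{H}. \qed

\section{Comparison with the projection method}\label{ApD}

The trace formula and the projections of currents are known to be two presentations of the same vectors (see
\cite{OPS} for the trigonometric case and the review \cite{PRS18}). Here is a quick check that also covers the
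graded case. The vectors of \cite{HLPRS17}, divided by $\prod_s\lambda_{s+1}(\bt^s)$, are shown there to obey
the action formula for $p=1$ and $i\le j$. That paper uses this fact to identify its two constructions with
each other, and it identifies them with ours in the same way: the formulas for $p=1$ and $i<j$, together with
$\BB(\varnothing)=\rvac$, determine all the vectors.

Indeed, take generic Bethe parameters, and let $k$ be the number of the first non-empty set. Choose an element
$z$ of this set, and let $\bt$ be the remaining parameters. For $\bt'\subset\bt$ and $j>k$, let $\BB_j(\bt')$ be
the vector obtained from $\BB(\bt')$ by adding $z$ to the sets with numbers $k,\dots,j-1$. The formula for
$T_{k,j}(z)\BB(\bt')$ contains $\BB_j(\bt')$ with a non-zero coefficient. All its other non-zero terms are
multiples of vectors $\BB_{j'}(\bt'')$ with $j'>j$ and $\bt''\subset\bt'$. By descending induction on $j$, the
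original vector $\BB_{k+1}(\bt)$ is expressed through the vectors $T_{k,j}(z)\BB(\bt')$, and each $\BB(\bt')$
has fewer parameters.

\end{document}
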